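# Arbitrary Pole Placement by Static Output Feedback is ∀∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical problem of control theory asks for which matrices $A,B,C$ every monic polynomial of the right degree is the characteristic polynomial of $A+BKC$ for some gain $K$. We settle the complexity of this question: it is ∀∃ℝ-complete. It is therefore as hard as deciding any sentence "for all real $u$ there are real $y$ satisfying given polynomial conditions". This holds already for controllable and observable systems with two inputs, and also if only a dense set of polynomials has to be reached.

Consequently, unless ∃ℝ = ∀ℝ, the assignable systems cannot be characterized by efficiently constructible rank conditions or by the solvability of efficiently constructible matrix inequalities. We also show that over every field of characteristic zero the problem is equivalent to the ∀∃-theory of that field. For rational gains, it is undecidable.

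## 1 Introduction

Pole placement is a basic design task for a linear system $\dot x=Ax+Bu$, $y=Cx$. A *static output feedback* $u=Ky$ produces the closed loop $\dot x=(A+BKC)x$, whose eigenvalues are called its *poles*. The system is *assignable* if a suitable $K$ puts the poles wherever we wish. For example, let $A=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0\\1\end{smallmatrix}\right)$. With $C=I$ the system is assignable, whereas with $C=(1\ 0)$ we reach only the characteristic polynomials $s^2-K$.

For $C=I$, Wonham [24] showed in 1967 that assignability is equivalent to controllability, which is a rank condition. Finding conditions for general $C$ is known as the static output pole placement problem [19, 20]. There are strong theorems about *generic* systems. For a *given* real system one can resort to quantifier elimination [18], but to our knowledge neither an efficient test nor a hardness result was known.

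We prove that recognizing assignable systems is complete for ∀∃ℝ, the second level of the real polynomial hierarchy.

Stabilization by output feedback was recently shown to be ∃ℝ-complete [15], so it is worth explaining what the second level adds. Assignability is defined with two quantifiers: for every polynomial there is a gain. A criterion in the style of Wonham's would remove at least one of them. Rank conditions, linear and bilinear matrix inequalities, and tests for the existence or non-existence of one special gain all lie in ∃ℝ or ∀ℝ, provided that they can be written down in polynomial time. Our result rules out all such criteria unless ∃ℝ = ∀ℝ.

**Limitations.** Three points delimit the result.

- It concerns the worst case. Our systems are far from generic, and a generic system of the same dimensions is assignable [23].
- The matrix entries have polynomially many bits, but we do not bound their magnitude by a polynomial.
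- Gains are unrestricted. In yes-instances they may be very large, and in no-instances the open set of polynomials that we show to be unreachable may be very small.

### 1.1 Definition of the assignability problem

A *system* with $n$ states, $m$ inputs and $p$ outputs is a triple $A\in\mathbb Q^{n\times n}$, $B\in\mathbb Q^{n\times m}$, $C\in\mathbb Q^{p\times n}$. It is *controllable* if $(B,AB,\dots,A^{n-1}B)$ has rank $n$. It is *observable* if no complex eigenvector of $A$ lies in $\ker C$. We write
$$\chi_K(s)=\det(sI-A-BKC).$$

Throughout, $\mathbb F$ is a field of characteristic zero. A polynomial is *assignable over* $\mathbb F$ if it equals $\chi_K$ for some $K\in\mathbb F^{m\times p}$. The system is *assignable over* $\mathbb F$ if all monic polynomials of degree $n$ in $\mathbb F[s]$ are.

**Definition 1 (Pole-Assignability).** The input is a system $(A,B,C)$, with entries in binary. The question is whether it is assignable over $\mathbb R$.

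### 1.2 The Results

Fix any $\varepsilon>0$.

**Theorem 2.** *Pole-Assignability is ∀∃ℝ-complete, even if*

- *there are only $m=2$ inputs,*
- *the system is controllable and observable,*
- *$mp>n$ and $p\ge n-n^{\varepsilon}$, and*
- *every no-instance has a non-empty open set of unassignable monic polynomials, each with $n$ distinct negative real roots.*

The number of inputs is optimal: for $m=1$ the map $K\mapsto\chi_K$ is affine, so a rank computation decides the problem. By the last item, hardness persists if we ask only for a dense set of polynomials, or only for all polynomials with negative real roots.

A second reduction works over all fields of characteristic zero at once. A *∀∃-sentence* has the form $\forall u\,\exists y:\varphi(u,y)$, where $u,y$ are tuples of variables and $\varphi$ is a Boolean combination of polynomial equations with integer coefficients.

**Theorem 3.** *Given a ∀∃-sentence $\Phi$, one can compute in polynomial time a system with the first three properties of Theorem 2 such that, for every field $\mathbb F$ of characteristic zero, the system is assignable over $\mathbb F$ if and only if $\Phi$ holds in $\mathbb F$.*

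**Corollary 4.** *Assignability over $\mathbb F$ is polynomial-time equivalent to the ∀∃-theory of $\mathbb F$. In particular, it is $\Pi_2^p$-hard over $\mathbb C$ and undecidable over $\mathbb Q$.*

### 1.3 Organization

The rest of this section recalls the class ∀∃ℝ and reviews earlier work. Section 2 proves membership, and Section 3 completes the proof of Theorem 2. Section 4 treats other fields. Section 5 states open problems.

### 1.4 The Universal Existential Theory of the Reals

The class ∃ℝ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over $\mathbb R$. Their complements form ∀ℝ. The class ∀∃ℝ consists of the problems that reduce to the truth of a ∀∃-sentence over $\mathbb R$. Inequalities may be allowed, since they can be expressed with existentially quantified squares. The class contains ∃ℝ, ∀ℝ and $\Pi_2^p$, and it is contained in PSPACE; see [21].

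Complete problems include surjectivity of maps given by circuits [8] and comparing the Hausdorff distance of two semialgebraic sets with a threshold [11, 21]. Schaefer and Štefankovič [21] showed that surjectivity remains complete for polynomial maps of degree eight between products of lines and intervals.

### 1.5 Previous Results on Pole Placement

Kimura [13] showed that a dense set of polynomials is assignable if the system is controllable and observable, $B$ and $C$ have full rank, and $m+p>n$. For two inputs this covers $p\ge n-1$, in contrast with the third item of Theorem 2. A generic system is assignable over $\mathbb C$ if $mp\ge n$, by Brockett and Byrnes [6], and over $\mathbb R$ if $mp>n$, by Wang [23]. Eremenko and Gabrielov [9] showed that $mp=n$ is not enough over $\mathbb R$ when $m$ and $p$ are even. Rosenthal and Sottile [19] gave conditions for particular systems over $\mathbb C$.

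The known hardness results concern the existence of a single gain. Blondel and Tsitsiklis [5] proved NP-hardness of stabilization with bounded gains, and Fu [10] proved it for placing one given set of poles. In 2026, unconstrained stabilization was shown to be NP-hard [2, 3, 16], and Liu [15] showed that it is ∃ℝ-complete for two inputs. These results do not imply hardness of assignability. In Liu's systems, for instance, the trace of $A+BKC$ does not depend on $K$, so none of them is assignable.

The new difficulty is that a yes-instance must reach *every* target, including all those that encode nothing. Most of our work goes into gadgets that tolerate such targets.

We use several known techniques. Abrahamsen, Kleist and Miltzow [1] encode constraints in prescribed values of a bilinear map and absorb the irrelevant values with extra parameters. Liu [15] obtains two-input systems from determinants of $2\times2$ polynomial matrices, and also uses circle equations and repeated squaring, which are standard in ∃ℝ-hardness proofs. Our realization step is the textbook controller form [12]. Evaluating a polynomial by chains of linear equations, as in Section 4, goes back to Valiant [22].

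## 2 Membership

Let $M=A+BKC$. By Newton's identities, $\chi_K=s^n+c_1s^{n-1}+\dots+c_n$ if and only if
$$\operatorname{tr}M^i+c_1\operatorname{tr}M^{i-1}+\dots+c_{i-1}\operatorname{tr}M+i\,c_i=0\qquad(i=1,\dots,n).$$
We quantify universally over $c_1,\dots,c_n$ and existentially over $K$ and the entries of $M,M^2,\dots,M^n$. These entries are tied together by equations of degree at most two. After clearing denominators, we have a ∀∃-sentence of polynomial size that expresses assignability over every $\mathbb F$. In particular, Pole-Assignability lies in ∀∃ℝ.

## 3 Reduction

We first turn a sentence into a triangular list of quadratic forms. We then encode this list as a surjectivity question for linear forms and $2\times2$ minors. Finally, we show that the minors can be realized as values of $\chi_K$, and that the rest of $\chi_K$ imposes no further condition.

### 3.1 Reduction to Gate Systems

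We need two results from the literature. The first is the bounded closed case of the second level in the corrected version of [21]. It builds on [11], and the form below is the one used in the proof of [21, Theorem 3.8].

**Theorem A** ([21]). *Given $g\in\mathbb Z[u_1,\dots,u_d]$ of degree at most four and $\nu\le d$, it is ∀∃ℝ-complete to decide the sentence*
$$\Phi:\quad\forall u_1,\dots,u_\nu\in[-1,1]\ \ \exists u_{\nu+1},\dots,u_d\in[-1,1]:\ g(u)=0 .$$

**Theorem B** (special case of [4, Theorem 14.16]). *Consider a formula over $\mathbb R$ with one free variable and two quantifier blocks of at most $d$ variables each. Suppose that its polynomials have degree at most four and integer coefficients of at most $\tau$ bits. Then it is equivalent to a quantifier-free formula whose polynomials have integer coefficients of at most $\tau2^{O(d^2)}$ bits.*

Fix $\Phi$ as in Theorem A, and let
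$$\gamma=\max_{u_1,\dots,u_\nu}\ \min_{u_{\nu+1},\dots,u_d}|g(u)|,$$
with all variables in $[-1,1]$. Then $\Phi$ is true if and only if $\gamma=0$.

Replacing $g=0$ in $\Phi$ by $-z\le g\le z$ defines the set of all $z\ge\gamma$. Its endpoint $\gamma$ must be a root of one of the non-zero polynomials given by Theorem B. By Cauchy's root bound, we can thus compute an integer $L\geq1$, polynomially bounded in the length of $\Phi$, such that
$$\gamma=0\quad\text{or}\quad\gamma>2^{-2^L}.\tag{1}$$

A *gate system* starts with variables $t,x_1,x_1',\dots,x_d,x_d'$ and introduces variables $z_1,\dots,z_r$ one at a time. The variable $z_i$ comes with a quadratic form, its *gate*,
$$q_i=\ell_iz_i-\ell_i'\ell_i''.$$
Here $\ell_i'$ and $\ell_i''$ are rational linear forms in earlier variables. The *pivot* $\ell_i$ is either such a form or $z_i$ itself.

We use the following gates. Each is written as the equation $q_i=0$, with a descriptive name for its new variable.

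1. For $j=1,\dots,d$, introduce $\alpha_j,\alpha_j',\rho_j,u_j$ by
$$t\alpha_j=x_j^2,\qquad t\alpha_j'=x_j'^2,\qquad\rho_j^2=t(2\alpha_j+2\alpha_j'-t),\qquad(\alpha_j+\alpha_j')u_j=t(\alpha_j-\alpha_j').$$
2. Build every monomial of $g$ from the $u_j$ with gates of the form $tz=z'z''$. This gives a linear form $\hat g$ that equals $g(u)$ whenever $t=1$ and these gates vanish.
3. With $\delta_0=t/2$, introduce $\delta_1,\dots,\delta_L$ by $t\delta_i=\delta_{i-1}^2$. Then introduce $\rho_0$ by $\rho_0^2=(\delta_L-\hat g)(\delta_L+\hat g)$.
4. For each variable $v$ other than $t$ that is present after step 3, including the $x_j$ and $x_j'$, introduce $\bar v$ by $\bar v^2=(2t-v)(2t+v)$.
5. Introduce the last variable $z_r$, with $q_r=z_r^2-t^2$.

**Lemma 5.**

(a) *If $\Phi$ is true, then for all unit vectors $\omega_1,\dots,\omega_\nu\in\mathbb R^2$ the gates have a common real zero at which $t=1$, $(x_j,x_j')=\omega_j$ for $j\le\nu$, and all pivots are non-zero.*

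(b) *If $\Phi$ is false, then there are unit vectors $\omega_1,\dots,\omega_\nu$ such that the origin is the only real point satisfying*
$$q_1=\dots=q_{r-1}=0,\qquad q_r\le0,\qquad(x_j,x_j')\in\mathbb R\omega_j\quad(j\le\nu).$$

*Proof.* The function $U(x,x')=(x^2-x'^2)/(x^2+x'^2)$ depends only on the line spanned by $(x,x')\neq0$. Its range is $[-1,1]$.

(a) Put $u_j=U(\omega_j)$ for $j\le\nu$, and extend these values to a zero of $g$ in $[-1,1]^d$. For $j>\nu$, choose a unit vector $(x_j,x_j')$ on which $U$ equals $u_j$. Set $t=1$ and solve the gates in order, taking positive square roots. We get $\alpha_j+\alpha_j'=\rho_j=1$ and $\rho_0=\delta_L>0$. All variables present after step 3 have absolute value at most $1$, so $\bar v\ge\sqrt3$. Finally, $z_r=1$. Hence no pivot vanishes.

(b) Choose the $\omega_j$ so that the values $U(\omega_j)$ attain the maximum in the definition of $\gamma$. Consider a point as in the statement, and suppose that $t\ne0$. By homogeneity we may assume $t=1$. Step 1 gives $x_j^2+x_j'^2\ge1/2$ and $u_j=U(x_j,x_j')$. Thus $u\in[-1,1]^d$ and $u_j=U(\omega_j)$ for $j\le\nu$, so $|g(u)|\ge\gamma>0$. But step 3 gives $|g(u)|\le\delta_L=2^{-2^L}$, contradicting (1).

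Therefore $t=0$. Step 4 now reads $v^2+\bar v^2=0$, and $q_r\le0$ reads $z_r^2\le0$. So all variables vanish. ∎

### 3.2 Reducing Gate Systems to Minor Systems

Let $V$ be a $2\times k$ matrix of unknowns. A *minor system* is a list $\Delta=(\Delta_1,\dots,\Delta_M)$ of *coordinates*, each of which is

- a rational linear form in the entries of $V$, or
- a *minor* $\det(V\lambda,V\mu)$, where $\lambda,\mu\in\mathbb Q^k$ are linearly independent.

A *solution* for a *target* $c\in\mathbb F^M$ is a matrix $V\in\mathbb F^{2\times k}$ with $\Delta(V)=c$. It is *regular* if the first column $V\lambda$ of every minor is non-zero.

**High-level Structure.** One part of the target selects the lines $\mathbb R\omega_j$, and thereby the universal variables. The other parts perturb the gates, but only by terms of lower degree. If $\Phi$ is true, we make the perturbation negligible by taking all variables large. This does not change the selected lines.

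#### 3.2.1 The Gadgets

A *scalar* is the top entry of a column of $V$ whose bottom entry occurs in no coordinate. Every variable of the gate system becomes a scalar.

**Copy Gadget.** Given linear forms $\ell,\ell'$, we add a new column $(v_1,v_2)^T$ and the coordinates $v_1-\ell$ and $v_2-\ell'$. We denote the new column by $\langle\ell,\ell'\rangle$. The target values $e,e'$ of the two coordinates are called *errors*. They are met exactly when the column equals $(\ell+e,\ell'+e')^T$. From now on, we always substitute this value.

**Gate Gadget.** For each gate $q_i$, we add the minor $\det(\langle\ell_i,\ell_i'\rangle,\langle\ell_i'',z_i\rangle)$. If its target value is $c_i$ and its four errors are $e_1,\dots,e_4$, it imposes
$$(\ell_i+e_1)(z_i+e_4)-(\ell_i'+e_2)(\ell_i''+e_3)=c_i.\tag{2}$$
Its first column is non-zero if $\ell_i+e_1\ne0$.

**Direction Gadget.** For each $j\le\nu$, we add a scalar $h_j$ and the columns
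$$H=\langle0,h_j\rangle,\qquad X=\langle x_j,0\rangle,\qquad X'=\langle x_j',0\rangle,$$
with errors $e_1,\dots,e_6$ in this order. We then add the minors $\det(X+H,H)$ and $\det(X'+H,H)$. If their target values are $c$ and $c'$, they impose
$$(h_j+e_2)\cdot(x_j+e_3,\ x_j'+e_5)=\tilde c_j,\qquad\text{where }\tilde c_j=(c+e_1e_4,\ c'+e_1e_6).\tag{3}$$
The summand $H$ does not change the minors. It serves only to achieve regularity.

Let $\Delta$ be the resulting minor system.

**Lemma 6.**

(a) *If $\Phi$ is true, then every real target has a regular real solution.*

(b) *If $\Phi$ is false, then there is a real target $c^*$ such that for no $\sigma>0$ does $\sigma c^*$ lie in the closure of $\Delta(\mathbb R^{2\times k})$.*

*Proof.* (a) Fix a target. Write $\tilde c_j=\kappa_j\omega_j$ with $\kappa_j\ge0$ and $\omega_j$ a unit vector. If $\kappa_j=0$, take $\omega_j=(1,1)/\sqrt2$. Apply Lemma 5(a). Let $z^*$ denote the values of $z=(z_1,\dots,z_r)$ at the resulting zero, and let $\omega_j$ denote the value of $(x_j,x_j')$ there also for $j>\nu$.

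For a parameter $\eta>0$, we set $t=1/\eta$ and $z=\hat z/\eta$, where $\hat z$ is yet to be determined. For $j>\nu$, we set $(x_j,x_j')=\omega_j/\eta$. For $j\le\nu$, we set
$$(x_j,x_j')=\omega_j/\eta-(e_3,e_5),\qquad h_j=\eta\kappa_j-e_2,$$
using the errors of the $j$-th direction gadget. Then (3) holds.

Multiplied by $\eta^2$, the equations (2) become $r$ polynomial equations in $(\eta,\hat z)$. At $\eta=0$ they read $q_i(1,\omega_1,\dots,\omega_d,\hat z)=0$, and $z^*$ solves them. At $(0,z^*)$, their Jacobian with respect to $\hat z$ is triangular. Each diagonal entry is a pivot or twice a pivot, and so it is non-zero. By the implicit function theorem, there is a solution $\hat z(\eta)$ for all small $\eta$, and $\hat z(\eta)\to z^*$ as $\eta\to0$.

This solution is regular for all sufficiently small $\eta>0$. In a gate gadget, $\eta(\ell_i+e_1)$ tends to the non-zero value of the pivot. In a direction gadget with $\kappa_j>0$, the columns $X+H$ and $X'+H$ have the non-zero bottom entries $e_4+\eta\kappa_j$ and $e_6+\eta\kappa_j$. If $\kappa_j=0$, both have the non-zero top entry $e_1+1/(\sqrt2\eta)$.

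(b) Take the $\omega_j$ from Lemma 5(b). Let $c^*$ have the values $(c,c')=\omega_j$ in the $j$-th direction gadget, the value $-1$ at the minor of the last gate, and zeros elsewhere. Suppose that $\Delta(V)\to\sigma c^*$ along a sequence of real matrices $V$.

For each member of the sequence, let $w$ be the vector of all variables of the gate system, and let $\eta=1/\max\{1,\|w\|\}$. After passing to a subsequence, $\eta\to\eta_\infty$ and $\eta w\to w_\infty$, where
$$\max\{\eta_\infty,\|w_\infty\|\}=1.$$
All errors tend to zero. Multiplying (2) by $\eta^2$ and taking limits therefore gives $q_i(w_\infty)=0$ for $i<r$ and $q_r(w_\infty)=-\sigma\eta_\infty^2$.

By (3), the vectors $\eta(x_j+e_3,x_j'+e_5)$ and $\tilde c_j$ are linearly dependent. Since $\tilde c_j\to\sigma\omega_j\ne0$, the pair $(x_j,x_j')$ of $w_\infty$ lies in $\mathbb R\omega_j$. Lemma 5(b) yields $w_\infty=0$. Then $\sigma\eta_\infty^2=-q_r(0)=0$, so $\eta_\infty=0$ as well. This is a contradiction. ∎

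#### 3.2.2 Removing Linear Coordinates

The next three steps apply to every minor system $\Delta$ and every field $\mathbb F$ of characteristic zero.

A linear coordinate has the form $\ell(V)=(V\lambda)_1+(V\mu)_2$ with $\lambda,\mu\in\mathbb Q^k$. We add a new column $v$ and replace $\ell$ by the three coordinates
$$\det\!\left(\tbinom{0}{-1},\,v-V\lambda\right)=v_1-(V\lambda)_1,\qquad\det\!\left(\tbinom10,\,v-V\mu\right)=v_2-(V\mu)_2,\qquad\det\!\left(\tbinom{1}{-1},\,v\right)=v_1+v_2.$$
Some $v$ gives them the values $c_1,c_2,c_3$ if and only if $\ell(V)=c_3-c_1-c_2$. Their first columns are non-zero constants.

We do this for every linear coordinate, and we keep the letters $V$ and $k$ for the enlarged matrix and its width. We obtain $N\le3M$ coordinates $\det T_i(V)$, where
$$T_i(V)=T_i^0+V\Lambda_i,\qquad T_i^0\in\mathbb Q^{2\times2},\quad\Lambda_i\in\mathbb Q^{k\times2}.$$
None of the polynomials $\det T_i(V)$ is identically zero. Let $\pi:\mathbb F^N\to\mathbb F^M$ be the surjective linear map that replaces each new triple of values by $c_3-c_1-c_2$ and keeps the other values.

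**Observation 7.** *Let $c\in\mathbb F^N$. There is a $V$ with $\det T_i(V)=c_i$ for all $i$ if and only if $\Delta$ has a solution for $\pi(c)$. If $\Delta$ has a regular solution for $\pi(c)$, then $V$ can be chosen so that every $T_i(V)$ has a non-zero first column.*

#### 3.2.3 Absorbing the Remaining Coefficients

We will arrange that $\chi_K(-i)=\det T_i(V)$ for $i=1,\dots,N$. A monic polynomial of degree $n$ has $n-N$ further degrees of freedom, and these have to be matched as well. The following lemma does this. It is a variant, with control over degrees, of the familiar fact that $\mathrm{SL}_2(\mathbb F[s])$ maps onto $\mathrm{SL}_2$ of every quotient ring of $\mathbb F[s]$.

Put
$$n=\max\{4N+2,\ (2N)^{\lceil1/\varepsilon\rceil}\},\qquad n_1=N+1,\qquad n_2=n-n_1,$$
so that $n_2\ge n_1+N$. Let $E(s)=\prod_{i=1}^N(s+i)$. We call a matrix
$$P=\begin{pmatrix}a_1&b_1\\a_2&b_2\end{pmatrix}\in\mathbb F[s]^{2\times2}$$
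*admissible* if $a_1$ is monic of degree $n_1$, $b_2$ is monic of degree $n_2$, $\deg a_2<n_1$ and $\deg b_1<n_2$. We denote its columns by $a$ and $b$.

**Lemma 8 (Lifting).** *Let $T_1,\dots,T_N\in\mathbb F^{2\times2}$ have non-zero first columns. Let $\chi\in\mathbb F[s]$ be monic of degree $n$, with $\chi(-i)=\det T_i$ for all $i$. Then there is an admissible $P$ with $\det P=\chi$ and $P(-i)=T_i$ for all $i$.*

*Proof.* We first construct $a$. Choose a non-zero polynomial $a_2$ of degree at most $N$ with $a_2(-i)=(T_i)_{21}$. Interpolation provides one, and if all these values vanish we take $E$. Choose $a_0$ of degree less than $N$ with $a_0(-i)=(T_i)_{11}$, and put $a_1=a_0+(s+\beta)E$ with $\beta\in\mathbb F$.

Consider a root of $a_2$ in the algebraic closure of $\mathbb F$. If it is one of $-1,\dots,-N$, then it is not a root of $a_1$, because the first columns of the $T_i$ are non-zero. Otherwise it is a root of $a_1$ for at most one $\beta$. Since $\mathbb F$ is infinite, we can choose $\beta$ so that $a_1$ and $a_2$ are coprime.

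Next, choose $b_1$ of degree less than $n_1$ with $a_2b_1\equiv-\chi\pmod{a_1}$, and put $b_2=(\chi+a_2b_1)/a_1$. As $\deg(a_2b_1)\le2N<n$, the polynomial $b_2$ is monic of degree $n_2$. So $(a,b)$ is admissible and has determinant $\chi$.

Finally, we correct the values of $b$. The matrices $(a(-i),b(-i))$ and $T_i$ have the same determinant and the same non-zero first column. Hence the second column of $T_i$ equals $b(-i)+h_i\,a(-i)$ for some $h_i\in\mathbb F$. Choose $h$ of degree less than $N$ with $h(-i)=h_i$, and let $P=(a,\,b+ha)$. This matrix has the required determinant and values. It is admissible because the entries of $ha$ have degree less than $N+n_1\le n_2$. ∎

#### 3.2.4 Realizing the System

For a polynomial $\chi$, let $\Pi(\chi)=\pi(\chi(-1),\dots,\chi(-N))$. The map $\Pi$ is linear. By interpolation, it takes every value in $\mathbb F^M$ on the polynomials of degree less than $N$, and also on the monic polynomials of degree $n$.

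**Lemma 9 (Realization).** *Given a minor system $\Delta$, one can compute in polynomial time a system with $n$ states and the first three properties of Theorem 2 such that the following holds for every $\mathbb F$ and every monic $\chi\in\mathbb F[s]$ of degree $n$.*

(a) *If $\chi$ is assignable over $\mathbb F$, then $\Delta$ has a solution for $\Pi(\chi)$ over $\mathbb F$.*

(b) *If $\Delta$ has a regular solution for $\Pi(\chi)$ over $\mathbb F$, then $\chi$ is assignable over $\mathbb F$.*

*Proof.* Let $A_0$ be block diagonal with two blocks of sizes $n_1$ and $n_2$, each with ones on the superdiagonal and zeros elsewhere. Let the columns of $B$ be the standard unit vectors with indices $n_1$ and $n$. Define
$$S(s)=\begin{pmatrix}1&s&\cdots&s^{n_1-1}&0&0&\cdots&0\\0&0&\cdots&0&1&s&\cdots&s^{n_2-1}\end{pmatrix}^{T},\qquad D(s)=\begin{pmatrix}s^{n_1}&0\\0&s^{n_2}\end{pmatrix}.$$
The map $F\mapsto P_F=D-FS$ is a bijection from $\mathbb F^{2\times n}$ to the admissible matrices. From $(sI-A_0)S=BD$ and Sylvester's determinant identity we get
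$$\det(sI-A_0-BF)=s^n\det(I_2-FSD^{-1})=\det P_F.\tag{4}$$

Since $n_1,n_2\ge N$, interpolation gives a rational $F_0$ with $P_{F_0}(-i)=T_i^0$ for all $i\le N$. Consider the space of row vectors
$$W=\{f\in\mathbb F^{1\times n}:\ \text{there is }v\in\mathbb F^{1\times k}\text{ with }fS(-i)=v\Lambda_i\text{ for all }i\le N\}.$$
It is the projection of the solution space of a rational linear system. Hence it has a rational basis that does not depend on $\mathbb F$. Let the rows of $C$ be such a basis, and let $A=A_0+BF_0$. All of this is rational linear algebra on data of polynomial size, so it takes polynomial time.

By (4), $\chi_K=\det P_{F_0+KC}$. Moreover,
$$P_{F_0+KC}(-i)=T_i^0-KC\,S(-i),$$
and $KC$ ranges over all matrices with both rows in $W$. So the matrices $P_{F_0+KC}$ are exactly the admissible matrices $P$ for which some $V$ satisfies $P(-i)=T_i(V)$ for all $i$. Now (a) follows from Observation 7, and (b) follows from Observation 7 and Lemma 8.

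It remains to check the three properties. There are two inputs. The space $W$ contains every $f$ with $fS(-i)=0$ for all $i$, so $p\ge n-2N$. By the choice of $n$, this gives $2p>n$ and $p\ge n-n^\varepsilon$. The pair $(A_0,B)$ is controllable, and adding $BF_0$ to $A_0$ preserves controllability.

For observability, choose a rational $V$ with $\det T_i(V)\ne0$ for all $i$. Choose a monic $\chi$ of degree $n$ with $\chi(-i)=\det T_i(V)$. By Lemma 8, both $\chi$ and $\chi+E$ are assignable, and they have no common root. However, the eigenvalue of an eigenvector of $A$ in $\ker C$ would be a root of every $\chi_K$. So there is no such eigenvector. ∎

### 3.3 Correctness

Given $\Phi$ as in Theorem A, we build the gate system, the minor system $\Delta$, and the system of Lemma 9. Each step takes polynomial time.

Suppose that $\Phi$ is true. By Lemma 6(a), every real target has a regular solution. By Lemma 9(b), the system is assignable.

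Suppose that $\Phi$ is false, and take $c^*$ from Lemma 6(b). Choose a real polynomial $\psi$ of degree less than $N$ with $\Pi(\psi)=c^*$, and put
$$\chi^{\sigma}=(s+1)(s+2)\cdots(s+n)+\sigma\psi.$$
Then $\Pi(\chi^\sigma)=\sigma c^*$. For small $\sigma>0$, the polynomial $\chi^\sigma$ has $n$ distinct negative real roots, and $\Pi(\chi^\sigma)$ lies outside the closure of the image of $\Delta$. Both properties hold on a neighborhood of $\chi^\sigma$ among the real monic polynomials of degree $n$. By Lemma 9(a), no polynomial in this neighborhood is assignable.

Together with Section 2, this proves Theorem 2. ∎

The construction also bears on a question of Bullo, Cortés, Lewis and Martínez [7], who asked when a vector-valued quadratic form is surjective.

**Corollary 10.** *It is ∀∃ℝ-complete to decide whether a homogeneous quadratic map $\mathbb R^a\to\mathbb R^b$ with rational coefficients is surjective.*

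*Proof.* Membership is immediate. For hardness, take the map with components $q_1,\dots,q_r$ and $h_jx_j,\,h_jx_j'$ for $j\le\nu$. By (2) and (3), its image is the slice of the image of $\Delta$ on which all errors vanish. The target $c^*$ has no non-zero errors. So by Lemma 6, the map is surjective if and only if $\Phi$ is true. ∎

## 4 Hardness over Other Fields

Lemma 9 holds over every field of characteristic zero, but Lemma 6 relies on limits and on sums of squares. We now construct a minor system for which arbitrary errors can be compensated exactly.

**Normal Form.** Let $\Phi=\forall u_1,\dots,u_\nu\,\exists y:\varphi$ be a ∀∃-sentence. We first make $\varphi$ a conjunction of equations. Push all negations to the atoms. Give each subformula $\psi$ a new existential variable $b_\psi$ and the following equations, in which $z,z'$ are further new existential variables.

- For $f=0$, use $b_\psi=f$.
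- For $f\ne0$, use $b_\psi=fz-1$.
- For $\psi_1\vee\psi_2$, use $b_\psi=b_{\psi_1}b_{\psi_2}$.
- For $\psi_1\wedge\psi_2$, use $b_{\psi_1}=zb_\psi$ and $b_{\psi_2}=z'b_\psi$.

In every solution, $b_\psi=0$ implies $\psi$. Conversely, for all values of the original variables there is a solution in which $b_\psi=0$ exactly for the true subformulas. We add the equation $b_\varphi=0$ and name all subterms by new variables. Thus we may assume, over all fields simultaneously, that $\varphi$ is a conjunction of equations $g_l(u,y)=0$ of degree at most two.

Take new variables $\xi=(\xi_0,\dots,\xi_\nu)$ and $y_0$, and write $\zeta=(u,y,y_0)$. Let $f_1,\dots,f_r$, where $r\ge2$, be the polynomials
$$y_0,\qquad y_0+\xi_0\,g_l(u,y)\quad(\text{all }l),\qquad y_0+\xi_0(\xi_0u_j-\xi_j)\quad(1\le j\le\nu).$$
They have three properties.

- **(P1)** For every $\xi\in\mathbb F^{\nu+1}$, each $f_i(\xi,\cdot)$ is a non-zero polynomial, because it contains the term $y_0$.
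- **(P2)** If $\Phi$ holds in $\mathbb F$, then for every $\xi$ the $f_i(\xi,\cdot)$ have a common zero. For $\xi_0=0$ it suffices to take $y_0=0$. Otherwise we also take $u_j=\xi_j/\xi_0$ and a witness $y$.
- **(P3)** If $u^*$ is a counterexample to $\Phi$ and $\xi$ is a non-zero multiple of $(1,u^*)$, then the $f_i(\xi,\cdot)$ have no common zero.

With further variables $\lambda_1,\dots,\lambda_r$ and the convention $f_{r+1}=f_1$, define
$$G_0=1-\lambda_1\cdots\lambda_r,\qquad G_i=f_i-\lambda_if_{i+1}\quad(1\le i\le r).$$
If $G_1=\dots=G_r=0$, then going around the cycle gives $G_0f_i=0$ for all $i$. If moreover $G_0\ne0$, then all $f_i$ vanish. The purpose of the cycle is that an error in any one equation will release all the $f_i$.

**The Gadgets.** For each variable $\theta$ among $\xi,\zeta,\lambda$, we take a column $Z_\theta=(x_\theta,w_\theta)^T$. When $w_\theta\ne0$, it represents the value $\theta=x_\theta/w_\theta$. Below, $e$ and $e'$ denote the errors of the gadget at hand, and $c$ denotes the target value of its minor.

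The *non-zero gadget* for a linear form $\ell$ consists of a new column $Y$ and the minor $\det(Y,\langle0,\ell\rangle)$. It imposes
$$Y_1(\ell+e)-Y_2e'=c.$$
If $e=e'=0$ and $c=1$, it forces $\ell\ne0$. For an arbitrary target, we call $-e$ the *forbidden value* of $\ell$. Whenever $\ell$ avoids this value, the equation has a solution with $Y_2=1$, and then $Y\neq0$.

The *multiplication gadget* for $(\theta,\ell,\ell')$ is the minor $\det(Z_\theta,\langle\ell',\ell\rangle)$. If $w_\theta\ne0$, its first column is non-zero, and it imposes
$$\ell'=\theta(\ell+e)-e'-c/w_\theta.\tag{5}$$

The *evaluation gadget* takes a polynomial $G$ and a scalar $t$. For each monomial $\theta_1\cdots\theta_d$ of $G$, we put $v_0=t$ and add scalars $v_1,\dots,v_d$ with multiplication gadgets for $(\theta_j,v_{j-1},v_j)$. Let $\operatorname{ev}(G,t)$ be the sum of the last scalars of these chains, weighted with the coefficients of $G$.

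Fix a target and non-zero values of all $w_\theta$. Then (5) determines the $v_j$ one after another, and it imposes no other condition. By induction along the chains,
$$\operatorname{ev}(G,t)=t\,G+R.\tag{6}$$
Here $R$ is a polynomial in the variables of $G$, and its coefficients depend only on the target and the $w_\theta$. If all target values in the gadget are zero, then $R=0$.

**The Minor System.** The system $\Delta$ has four parts.

1. For each $\theta$, a non-zero gadget for $w_\theta$.
2. A scalar $h$, and a multiplication gadget for $(\xi_j,h,0)$ for each $j=0,\dots,\nu$.
3. A scalar $t_0$, an evaluation gadget for $(G_0,t_0)$, and a non-zero gadget for $\operatorname{ev}(G_0,t_0)$.
4. For each $i=1,\dots,r$, a scalar $t_i$ with a non-zero gadget, an evaluation gadget for $(G_i,t_i)$, and the linear coordinate $\operatorname{ev}(G_i,t_i)$.

It has polynomial size and does not depend on $\mathbb F$.

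**Lemma 11.** *If $\Phi$ holds in $\mathbb F$, then every target has a regular solution over $\mathbb F$. Otherwise, some target has no solution over $\mathbb F$.*

*Proof.* Suppose first that $u^*$ is a counterexample to $\Phi$. Give the minor of every non-zero gadget the target value $1$. Let the errors $e'$ in part 2 be the entries of $(1,u^*)$, and let all other target values be zero.

In a solution, all $w_\theta$ are non-zero. By (5), part 2 gives $h\xi=(1,u^*)$. By (6), part 3 gives $t_0G_0\ne0$, and part 4 gives $t_iG_i=0$ with $t_i\ne0$. Hence all $f_i$ vanish, contradicting (P3).

Now suppose that $\Phi$ holds in $\mathbb F$, and fix any target. Choose each $w_\theta$ different from zero and from its forbidden value. This satisfies part 1. Choose $h$ such that $h+e\ne0$ in every gadget of part 2. Then (5) determines values of $\xi$ that satisfy part 2. We substitute them from now on.

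For $i\ge1$, let $\tilde t_i$ be $t_i$ minus its forbidden value. By (6), part 4 can be satisfied if
$$\tilde t_i\,G_i+R_i=0\quad\text{and}\quad\tilde t_i\ne0\qquad(1\le i\le r).\tag{7}$$
Here $R_i\in\mathbb F[\zeta,\lambda_i]$ is a fixed polynomial, which also absorbs the shift of $t_i$ and the target value of the linear coordinate. A suitable $\tilde t_i$ exists whenever the values of $G_i$ and $R_i$ are both zero or both non-zero. Part 3 can be satisfied whenever $G_0\ne0$, since then only one value of $t_0$ is excluded.

It remains to find such a point $(\zeta,\lambda)$. Let $I$ be the set of indices $i\geq1$ for which $R_i$ is not the zero polynomial.

If $I$ is empty, take a common zero $\zeta$ of the $f_i$, which exists by (P2), and put $\lambda=0$. Then $G_0=1$, and $G_i=R_i=0$ for all $i\ge1$.

If $I$ is not empty, consider the following polynomials in $\zeta$ and $(\lambda_i)_{i\in I}$:
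$$f_1,\dots,f_r,\qquad G_iR_i\quad(i\in I),\qquad\prod_{i\notin I}f_{i+1}-\prod_{i\in I}\lambda_i\prod_{i\notin I}f_i.$$
None of them is the zero polynomial. For the $f_i$ this is (P1). For the $G_i$ and for the last polynomial, it follows from (P1) by setting $\lambda_i=0$ for $i\in I$. As $\mathbb F$ is infinite, there is a point at which none of them vanishes. Extend this point by putting $\lambda_i=f_i/f_{i+1}$ for $i\notin I$.

Then $G_i=R_i=0$ for $i\notin I$, while $G_i$ and $R_i$ are both non-zero for $i\in I$. The last polynomial in the list takes the value $G_0\prod_{i\notin I}f_{i+1}$, so $G_0\ne0$.

In both cases, we choose $t_0,\dots,t_r$ as described and put $x_\theta=\theta w_\theta$. We then fill in the chains, the copied columns and the columns $Y$. The first column of every minor is some $Z_\theta$ or some $Y$, so the solution is regular. ∎

*Proof of Theorem 3.* Apply Lemma 9 to $\Delta$. If $\Phi$ holds in $\mathbb F$, the system is assignable by Lemmas 11 and 9(b). Otherwise some target has no solution. It equals $\Pi(\chi)$ for a monic $\chi\in\mathbb F[s]$ of degree $n$, and $\chi$ is unassignable by Lemma 9(a). ∎

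*Proof of Corollary 4.* The equivalence follows from Theorem 3 and Section 2. The ∀∃-theory of any field is $\Pi_2^p$-hard, because $x^2=x$ defines the Boolean values.

Koenigsmann [14, Theorem 1] proved that there is an integer polynomial $\kappa$ such that a rational number $u$ is not an integer if and only if $\kappa(u,y)=0$ for some rational tuple $y$. Thus $f\in\mathbb Z[u_1,\dots,u_\nu]$ has no integer zero if and only if
$$\forall u\ \exists y:\quad f(u)\ne0\ \vee\ \kappa(u_1,y)=0\ \vee\dots\vee\ \kappa(u_\nu,y)=0$$
holds in $\mathbb Q$. The existence of an integer zero is undecidable [17]. ∎

## 5 Conclusion

Deciding whether static output feedback can place all poles is exactly as hard as its definition suggests, over the reals and over every other field of characteristic zero. With one input the problem is linear algebra, and with two it already has its full complexity. Over the reals, a counterpart of Wonham's criterion would imply ∃ℝ = ∀ℝ. Over the rationals, no algorithmic criterion exists at all.

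Two questions remain. First, our systems satisfy $mp>n$, and we do not know the complexity in the critical case $mp=n$. Second, one may allow a dynamic compensator of order $q$, so that there are $n+q$ poles to place. Theorem 2 gives hardness when $q$ is part of the input, since $q=0$ is a special case. For fixed $q>0$, our reduction does not apply as it stands, because the compensator can act differently at the points $-1,\dots,-N$.

**Conjecture 12.** *For every fixed $q$, it is ∀∃ℝ-complete to decide whether real compensators of order $q$ can assign every monic polynomial of degree $n+q$.*
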